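\documentclass[11pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\sgn}{sgn}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\K{\mathcal{K}}
\def\V{\mathcal{V}}
\def\fan{\Delta}
\def\eps{\varepsilon}

\begin{document}

\title[Stabilization of Monomial Maps]
{A Short Proof of the Stabilization Theorem for Three Dimensional Monomial Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.-L.~Lin proved that if a semisimple three dimensional monomial map has eigenvalues whose arguments are rational multiples of $\pi$, then any fan can be refined so that all high iterates are $1$-stable and $2$-stable. We give a short, self-contained proof. It does not distinguish cases, and it works in every dimension.
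\end{abstract}

\maketitle

\section{Introduction}

A dominant rational selfmap $f$ of a compact K\"ahler manifold or orbifold $X$ acts by pullback on each group $H^{p,p}(X)$. The map is called \emph{$p$-stable} if this action satisfies $(f^k)^*=(f^*)^k$ for every $k\in\N$; the notion goes back to Forn{\ae}ss and Sibony, see~\cite{S}. When stability fails, one tries to restore it by modifying $X$. Diller and Favre~\cite{DF} did so for birational maps of surfaces, while Favre~\cite{Fa} found monomial maps for which it cannot be done.

The monomial map of a matrix $A=(a_{ij})\in M_n(\Z)$ with $\det A\ne0$ is the endomorphism $f_A$ of $(\C^*)^n$ whose $i$-th component is $\prod_j x_j^{a_{ij}}$. It is a rational selfmap of every toric variety $X(\fan)$ of dimension $n$, and the natural modifications are the refinements of the fan $\fan$. Dimension two is treated in \cite{Fa,JW}. In any dimension, Jonsson and Wulcan \cite[Theorem~A$'$]{JW} made the high iterates of $f_A$ $1$-stable on a refinement of $\fan$, provided that the eigenvalues of $A$ have distinct moduli. Stable models that need not refine a given fan are constructed in \cite{L1,JW,LW}.

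The main theorem of Lin's paper \cite[Theorem~1.1]{L2} allows equal moduli in dimension three, and gives $1$-stability and $2$-stability on the same refinement. It is the case $n=3$ of the following statement, which we prove here.

\begin{thm}
\label{thm:main}
Let $\fan$ be a fan in $N\cong\Z^n$, and let $A\in M_n(\Z)$ with $\det A\neq 0$. Suppose that $A$ is diagonalizable and that $\mu/\bar\mu$ is a root of unity for every eigenvalue $\mu$. Then there are a complete, simplicial, projective refinement $\fan'$ of $\fan$ and $k_0\in\N$ such that
\begin{equation}
\label{eq:main}
(f_A^{k+l})^*=(f_A^k)^*\,(f_A^l)^*\qquad\text{for all } k,l\ge k_0
\end{equation}
on $H^{1,1}(X(\fan'))$ and on $H^{n-1,n-1}(X(\fan'))$. In particular, $f_A^k$ is both $1$-stable and $(n-1)$-stable on $X(\fan')$ for all $k\ge k_0$.
\end{thm}

The proof in \cite{L2} splits into four cases according to the moduli of the eigenvalues, and uses three different constructions. The case of distinct moduli rests on the adapted systems of cones of \cite[Section~4]{JW}, which are built by induction over a tree of invariant subspaces. We replace all of this by two observations. First, the orbits of the given rays lie in finitely many rational subspaces on which a power of $A$ has simple positive eigenvalues. In such a subspace one can write down attracting cones explicitly, by comparing the sizes of coordinates. Second, these cones can be inserted into the fan without creating a ray outside those subspaces, so the new rays need no further treatment. For $n\geq4$, the tools of \cite{L2} concern eigenvalues whose moduli are all distinct or take at most two values; the general statement appears to be new.

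Several ideas come from earlier work. The strategy of attracting all rays into suitable cones is that of \cite{Fa,JW}. Our subspaces generalize the invariant planes in \cite[Proposition~3.11]{L2}. Rational bases that are positive with respect to a leading eigenvector appear in \cite[Theorem~4.7]{L1}, \cite[Theorem~B$'$]{JW} and \cite[Lemma~5.1]{LW}, and the eventual signs of linear forms along orbits are used in \cite[Section~2]{BK}. The passage from $1$ to $n-1$ by inverting the matrix is in \cite{BK} for unimodular $A$, and in \cite[Proposition~3.1]{L2} in general. We reprove what we need, and quote only standard toric geometry.

Section~\ref{sec:toric} collects those standard facts. Section~\ref{sec:tools} contains three lemmas, and Theorem~\ref{thm:main} is deduced from them in section~\ref{sec:proof}.

\section{Preliminaries on Toric Varieties}
\label{sec:toric}

General references for this section are \cite{Fu,CLS}.

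\subsection{Fans and star subdivisions}

Put $N_\Q=N\otimes\Q$ and $N_\R=N\otimes\R$. A subspace of $N_\R$ is \emph{rational} if it is spanned by vectors of $N_\Q$. A \emph{cone} always means a convex rational polyhedral cone, and a \emph{ray generator} of a fan is the primitive lattice vector on one of its rays. A fan $\fan'$ \emph{refines} $\fan$ if every cone of $\fan$ is a union of cones of $\fan'$. Every fan has a complete refinement that is regular, hence simplicial, and projective (see \cite[Lemma~1.2]{JW}).

Let $\fan$ be complete and simplicial, and let $0\ne w\in N$. The \emph{star subdivision} of $\fan$ at $w$ consists of the cones $\tau\in\fan$ with $w\notin\tau$, together with the cones $\tau+\R_+w$ for those such $\tau$ that lie with $w$ in a common cone of $\fan$. It is a complete simplicial refinement of $\fan$, its rays are those of $\fan$ and $\R_+w$, and it is projective if $\fan$ is \cite[Section~11.1]{CLS}.

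\subsection{Divisors and monomial maps}
\label{sec:div}

Let $\fan$ be complete and simplicial, and let $\PL(\fan)$ be the space of functions $N_\R\to\R$ that are linear on each cone of $\fan$. Such a function $h$ can be prescribed freely on the ray generators $v$. It defines a divisor $D_h=\sum_v h(v)D_v$, where $D_v$ is the invariant prime divisor of $v$. The classes $[D_h]$ span $H^{1,1}(X(\fan))$. We have $H^{p,p}(X(\fan))=H^{2p}(X(\fan),\C)$, and Poincar\'e duality holds.

If $B\in M_n(\Z)$ is nonsingular and maps each cone of one such fan into a cone of another, then it induces a morphism of degree $|\det B|$, which pulls $D_h$ back to $D_{h\circ B}$. For a refinement, that is, for $B=I$, the pushforward keeps the coefficients of the old rays and discards the others.

For any nonsingular $B\in M_n(\Z)$, choose a simplicial common refinement $\tilde\fan$ of $\fan$ and $B^{-1}\fan$. Let $\pi,g:X(\tilde\fan)\to X(\fan)$ be the morphisms induced by $I$ and $B$. By definition,
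\[
f_B^*=\pi_*g^*\qquad\text{and}\qquad (f_B)_*=g_*\pi^*,
\]
and these maps do not depend on $\tilde\fan$. By the projection formula, $f_B^*$ on $H^{n-1,n-1}$ is the transpose of $(f_B)_*$ on $H^{1,1}$. Note also that $f_B^k=f_{B^k}$.

\section{Duality, Attracting Cones and Refinements}
\label{sec:tools}

\subsection{Duality between $1$ and $n-1$}

Let $\fan$ be complete and simplicial. For $B\in GL(N_\Q)$ and $h\in\PL(\fan)$, let $T_Bh\in\PL(\fan)$ be the function that agrees with $h\circ B$ on the rays of $\fan$.

\begin{lem}
\label{lem:dual}
If $B\in M_n(\Z)$ is nonsingular and $h\in\PL(\fan)$, then
\[
f_B^*[D_h]=[D_{T_Bh}]\qquad\text{and}\qquad (f_B)_*[D_h]=|\det B|\,[D_{T_{B^{-1}}h}].
\]
\end{lem}

\begin{proof}
We have $\pi_*g^*D_h=\pi_*D_{h\circ B}=D_{T_Bh}$. For the second formula, write $g=\pi'\circ\phi$, where $\phi:X(\tilde\fan)\to X(B\tilde\fan)$ is induced by $B$ and $\pi':X(B\tilde\fan)\to X(\fan)$ by $I$. Then $\pi^*D_h=\phi^*D_{h\circ B^{-1}}$, and $\phi_*\phi^*$ is multiplication by $|\det B|$. Hence
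$g_*\pi^*D_h=|\det B|\,\pi'_*D_{h\circ B^{-1}}=|\det B|\,D_{T_{B^{-1}}h}$.
\end{proof}

\subsection{Attracting cones}

The next lemma contains all of the dynamics. For a diagonal matrix with entries $\lambda_1>\lambda_2>\lambda_3>0$, a typical cone it produces is $\{x_1\ge x_2\ge x_3\ge0\}$. In general each coordinate $x_i$ is replaced by a block of coordinates, one block for each irreducible factor of the characteristic polynomial.

\begin{lem}
\label{lem:cones}
Let $C\in GL(N_\Q)$, and let $V\subset N_\R$ be a rational invariant subspace on which the eigenvalues of $C$ are positive and simple. Then there is a finite set of cones in $V$ with the following properties.
\begin{enumerate}
\item For each rational $v\in V$, one of these cones contains $C^qv$ for all large $q$.
\item If $K$ is one of these cones and $\Sigma$ is any complete fan, then $C^qK$ lies in a cone of $\Sigma$ for all large $q$.
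\end{enumerate}
\end{lem}

\begin{proof}
Factoring the characteristic polynomial of $C|_V$ over $\Q$ gives a decomposition $V=V_1\oplus\dots\oplus V_s$ into minimal nonzero rational invariant subspaces. Let $\lambda_i$ be the largest eigenvalue on $V_i$, with eigenvector $e_i$, and number the summands so that $\lambda_1>\dots>\lambda_s$. There is a real linear form $c_i$ on $V_i$, with $c_i(e_i)=1$ and $c_i\circ C=\lambda_ic_i$, such that
\begin{equation}
\label{eq:limit}
\lambda_i^{-q}\,C^qy\longrightarrow c_i(y)\,e_i\qquad(y\in V_i,\ q\to\infty).
\end{equation}
The minimality of $V_i$ has two consequences.
\begin{itemize}
\item[(a)] If $y\in V_i$ is rational and $c_i(y)=0$, then $y=0$. Indeed, the vectors $C^qy$ span a rational invariant subspace of $\ker c_i$.
\item[(b)] If $\ell$ is a rational linear form and $\ell(e_i)=0$, then $\ell|_{V_i}=0$. Indeed, the common kernel in $V_i$ of the forms $\ell\circ C^q$ is a rational invariant subspace containing $e_i$.
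\end{itemize}

Choose a rational basis of $V_i$ in which all coordinates of $e_i$ are positive and on whose members $c_i$ is positive. To get one, take the vertices of a simplex around $e_i$ in the affine hyperplane $\{c_i=1\}$, and move them slightly to rational points of $V_i$. For $y\in V_i$, let $\min y$ and $\max y$ denote the least and the greatest coordinate of $y$ in this basis. For $\eps\in\{0,1,-1\}^s$, put $J=\{i:\eps_i\ne0\}$ and
\[
K_\eps=\Bigl\{\,\sum_{i\in J}\eps_iy_i\ :\ y_i\in V_i,\ \ \min y_i\ge0,\ \ \min y_i\ge\max y_j\text{ for }i<j\text{ in }J\Bigr\}.
\]
These sets are defined by finitely many rational linear conditions, so they are cones. We check that they satisfy (1) and (2).

(1) Write $v=\sum v_i$ with $v_i\in V_i$ rational, and let $\eps_i=\sgn c_i(v_i)$. If $\eps_i=0$, then $v_i=0$ by (a). Otherwise, by \eqref{eq:limit}, each coordinate of $\eps_iC^qv_i$ is asymptotic to a positive constant times $\lambda_i^q$. Since $\lambda_1>\dots>\lambda_s$, we get $C^qv\in K_\eps$ for all large $q$.

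(2) Choose finitely many rational linear forms $\ell$ such that every cone of $\Sigma$ is defined by some of the inequalities $\ell\ge0$. A cone on which none of these forms changes sign lies in a cone of $\Sigma$, namely in any one containing a point of its relative interior. So it suffices to show that a given rational form $\ell$ does not change sign on $C^qK_\eps$ when $q$ is large.

This is clear if $\ell$ vanishes on $V_i$ for all $i\in J$. Otherwise, let $i$ be the first index in $J$ with $\ell|_{V_i}\ne0$. By (b) we may assume $\eps_i\ell(e_i)>0$, after replacing $\ell$ by $-\ell$ if necessary. Let $u=\sum_{j\in J}\eps_jy_j\in K_\eps$. Only the terms with $j\ge i$ contribute to $\ell(C^qu)$. If $y_i=0$, the definition of $K_\eps$ forces all these terms to vanish, so $\ell(C^qu)=0$ for every $q$. If $y_i\ne0$, then $c_i(y_i)>0$ by the choice of basis, and \eqref{eq:limit} gives
\[
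\lambda_i^{-q}\,\ell(C^qu)\longrightarrow c_i(y_i)\,\eps_i\ell(e_i)>0 .
\]
Applying this to the finitely many generators $u$ of $K_\eps$, we find that $\ell\ge0$ on $C^qK_\eps$ for all large $q$.
\end{proof}

\subsection{Refining a fan inside a subspace}

The following is a version for fans of a familiar fact of piecewise linear topology; compare \cite[Lemma~1.1]{JW}. What matters for us is the location of the new rays.

\begin{lem}
\label{lem:refine}
Let $\fan$ be a complete simplicial fan, and let $K$ be a cone contained in a rational subspace $V$. After finitely many star subdivisions at vectors of $V$, the cone $K$ becomes a union of cones of the fan.
\end{lem}

\begin{proof}
First let $K=H$ be a rational subspace of $V$. Choose a finite set $S$ of nonzero lattice vectors in $H$ such that $\tau\cap H$ is generated by a subset of $S$ for every cone $\tau$ of the fan. This property survives a star subdivision at $w\in S$, because
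\[
(\tau+\R_+w)\cap H=(\tau\cap H)+\R_+w .
\]
Subdivide at all elements of $S$ in turn, so that each of them spans a ray of the fan. For every cone $\tau$ of the resulting fan, $\tau\cap H$ is then generated by edges of $\tau$, and so it is a face of the simplicial cone $\tau$. Thus $H$ is a union of cones of the fan, and it stays so under further refinement.

In general, write $K=\{u\in V:\ell_1(u)\ge0,\dots,\ell_r(u)\ge0\}$ with rational forms $\ell_i$, and apply the first step to $V$ and to each $V\cap\ker\ell_i$. Now a cone of the fan whose relative interior meets one of these subspaces is contained in it. Let $u\in K$, and let $\tau$ be the cone having $u$ in its relative interior. Then $\tau\subset V$. If $\ell_i$ were negative somewhere on $\tau$, it would vanish at a point of the relative interior of $\tau$, hence on all of $\tau$, which is absurd. So $u\in\tau\subset K$.
\end{proof}

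\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We may assume that $\fan$ is complete, simplicial and projective. By hypothesis, there is an $m\ge1$ such that $C=A^m$ is diagonalizable with positive eigenvalues.

\subsection{Construction of the fan}

For $v\in N_\Q$, let $V(v)$ be the real span of the vectors $C^qv$, $q\ge0$. This subspace is rational, and $CV(v)=V(v)$. It is spanned by the components of $v$ in the eigenspaces of $C$, so the eigenvalues of $C$ on it are simple. Put
\[
\V=\{V(A^rv): v\text{ a ray generator of }\fan,\ 0\le r<m\},\qquad Z=\bigcup_{V\in\V}V .
\]
Since $AV(v)=V(Av)$ and $V(A^mv)=V(v)$, the matrix $A$ permutes the finite set $\V$. Thus $AZ=Z$.

For $B\in\{A,A^{-1}\}$, apply Lemma~\ref{lem:cones} to $B^m$ on every $V\in\V$, and let $\K_B$ be the finite set of all cones obtained. Apply Lemma~\ref{lem:refine} to the cones of $\K_A\cup\K_{A^{-1}}$ one after another, each with its own $V\in\V$. The result is a complete, simplicial, projective refinement $\fan'$ of $\fan$ such that
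\begin{itemize}
\item[(i)] every ray of $\fan'$ lies in $Z$, and
\item[(ii)] every $K\in\K_A\cup\K_{A^{-1}}$ is a union of cones of $\fan'$.
\end{itemize}

\subsection{Stability}

Let $B\in\{A,A^{-1}\}$ and $0\le r<m$. If $v$ is a ray generator of $\fan'$, then $B^rv$ is a rational vector in $Z$ by (i), so Lemma~\ref{lem:cones}(1) applies to it. We also apply Lemma~\ref{lem:cones}(2) with $\Sigma=B^{-r}\fan'$. There are finitely many choices of $B$, $r$, $v$ and $K\in\K_B$. Writing exponents in the form $qm+r$, we therefore find a $k_0$ such that, for all $k,l\ge k_0$,
\begin{itemize}
\item[(iii)] $B^kv$ lies in some $K\in\K_B$, for each ray generator $v$ of $\fan'$, and
\item[(iv)] $B^lK$ lies in a cone of $\fan'$, for each $K\in\K_B$.
\end{itemize}

Let $h\in\PL(\fan')$, and let $v$ and $K$ be as in (iii). By (iv), the function $h\circ B^l$ is linear on $K$. By (ii), it then coincides with $T_{B^l}h$ on all of $K$. Hence
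\[
(T_{B^k}T_{B^l}h)(v)=(T_{B^l}h)(B^kv)=h(B^{k+l}v)=(T_{B^{k+l}}h)(v).
\]
This holds for every ray generator $v$, so $T_{B^k}T_{B^l}=T_{B^{k+l}}$.

For $B=A$, Lemma~\ref{lem:dual} turns this identity into \eqref{eq:main} on $H^{1,1}$. For $B=A^{-1}$, it gives $(f_A^k)_*(f_A^l)_*=(f_A^{k+l})_*$ on $H^{1,1}$. Transposing and exchanging $k$ and $l$, we get \eqref{eq:main} on $H^{n-1,n-1}$. Finally, for $k\ge k_0$, induction on $j$ in \eqref{eq:main} shows that $(f_A^{jk})^*=((f_A^k)^*)^j$ on both groups for all $j\ge1$. So $f_A^k$ is $1$-stable and $(n-1)$-stable.\hfill\qed

\begin{rem}
If the eigenvalues of $A$ have distinct moduli, then $C$ has simple eigenvalues on all of $N_\R$, and we may take $\V=\{N_\R\}$. Condition (i) then holds for any fan, and (ii) passes to refinements, so $\fan'$ can be chosen regular and projective. This recovers \cite[Theorem~A$'$]{JW} and \cite[Corollary~3.10]{L2}.
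\end{rem}

\begin{thebibliography}{99}

\bibitem{BK}
E.~Bedford and K.~Kim, \emph{Linear recurrences in the degree sequences of monomial mappings}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 1369--1375; arXiv:0710.1642.

\bibitem{CLS}
D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem{DF}
J.~Diller and C.~Favre, \emph{Dynamics of bimeromorphic maps of surfaces}, Amer. J. Math. \textbf{123} (2001), 1135--1169.

\bibitem{Fa}
C.~Favre, \emph{Les applications monomiales en deux dimensions}, Michigan Math. J. \textbf{51} (2003), 467--475.

\bibitem{Fu}
W.~Fulton, \emph{Introduction to toric varieties}, Annals of Mathematics Studies 131, Princeton Univ. Press, 1993.

\bibitem{JW}
M.~Jonsson and E.~Wulcan, \emph{Stabilization of monomial maps}, Michigan Math. J. \textbf{60} (2011), 629--660; arXiv:1001.3938.

\bibitem{L1}
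J.-L.~Lin, \emph{Algebraic stability and degree growth of monomial maps}, Math. Z. \textbf{271} (2012), 293--311; arXiv:1007.0253.

\bibitem{L2}
J.-L.~Lin, \emph{On degree growth and stabilization of three dimensional monomial maps}, arXiv:1204.6258 (2012).

\bibitem{LW}
J.-L.~Lin and E.~Wulcan, \emph{Stabilization of monomial maps in higher codimension}, Ann. Inst. Fourier \textbf{64} (2014), 2127--2146; arXiv:1206.4925.

\bibitem{S}
N.~Sibony, \emph{Dynamique des applications rationnelles de $\mathbb{P}^k$}, in: Dynamique et g\'eom\'etrie complexes (Lyon, 1997), Panor. Synth\`eses 8, Soc. Math. France, 1999, 97--185.

\end{thebibliography}

\end{document}
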